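\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zws}{\mathrm{II}_1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osigma}{\bar\sigma}
\newcommand{\orho}{\bar\rho}
\newcommand{\ophi}{\bar\phi}
\newcommand{\oR}{\bar R}
\newcommand{\ska}[2]{\langle #1,\,#2\rangle}
\newcommand{\Proof}{\par\medskip\noindent\textbf{Proof:\ }}
\newcommand{\Ende}{\nobreak\hfill$\blacksquare$\par\medskip}

\title{Finite $C^*$-Tensor Categories and Hyperfinite Subfactors:\\ A Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

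\begin{document}
\maketitle

\begin{abstract}
R.~Schaflitzel attached a subfactor $A\subset B$ of the hyperfinite $\zws$-factor to every object $\sigma$ of dimension $>1$ in a finite $C^*$-tensor category. He proved that the $(A,A)$-bimodules of this subfactor form a $C^*$-tensor category equivalent to the one generated by $\sigma\osigma$. We give a short proof of this theorem for both of his constructions, together with the index and the standard invariant. The analysis is reduced to one explicit averaging operator, whose norm is bounded by counting irreducible summands. No commuting squares, Perron--Frobenius theory or compactness theorem are needed.
\end{abstract}

\section*{Introduction}

A subfactor of finite index in the sense of V.F.R.~Jones \cite{Jo} gives rise to a $C^*$-tensor category of bimodules, and this category is finite when the subfactor has finite depth. R.~Schaflitzel \cite{Sch} proved a converse. Starting from an object $\sigma$ of a finite $C^*$-tensor category $\C{C}$ (today called a unitary fusion category), he built a hyperfinite subfactor $A\subset B$ of index $d(\sigma)^2$. His main result, Theorem 4.1 of \cite{Sch}, identifies the category of its $(A,A)$-bimodules with the subcategory of $\C{C}$ generated by $\sigma\osigma$. The purpose of the present paper is to prove this result from basic facts about dimensions of objects and about $\zws$-factors.

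The proof in \cite{Sch} has an analytic and an algebraic part. The analytic part rests on H.~Wenzl's theorems on periodic ladders of commuting squares (\cite{We}, Theorems 1.5 and 1.6). The algebraic part is a long computation with Jones projections. Other approaches have appeared since. T.~Hayashi and S.~Yamagami \cite{HY} realized the larger class of amenable categories by hyperfinite bimodules. A.~Henriques and D.~Penneys \cite{HP} deduce the realization of finite categories from S.~Popa's work on subfactors. The most direct approach defines the bimodules as inductive limits of morphism spaces; see \cite{CJP}, \cite{CHJ} and \cite{DGGJ}. This makes the tensor structure easy, but one still has to show that the algebras are factors and that the functor is full. The proofs known to us use Perron--Frobenius theory for the first point. For the second they use Wenzl's estimate of the relative commutant or a version of A.~Ocneanu's compactness theorem (\cite{JS}, Theorem 5.7.1, and \cite{BCEGP}, Appendix C).

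We settle both points at once. The algebra $A$ is the closure of the union of the endomorphism algebras of the powers $\rho^n$ of a suitable object $\rho$. For every $n$ we write down finitely many elements $a_k\in A$ with
\[
\sum_k a_ka_k^*=\one,\qquad \sum_k a_k^*a_k\le K\one,
\]
where $K$ does not depend on $n$, such that $\Phi_n(x)=\sum_k a_kxa_k^*$ maps the $n$-th level of the inductive limit into level $0$. The operator $\Phi_n$ fixes central vectors and has norm at most $\sqrt K$. Hence a central vector, which is close to the $n$-th level for large $n$, lies in level $0$. Factoriality, the standard invariant and fullness are all consequences of this one statement.

The inductive limit bimodules, their multiplication and their finite bases are not new. We take them from the approach just described; see in particular \cite{DGGJ}, Section 3. Compressing to a copy of the unit object is the idea behind the use of Wenzl's estimate in \cite{Sch}, and reaching a commutant by averaging goes back to J.~Dixmier. Our contribution is the uniformly bounded average of Lemma \ref{Lav}, which we have not met in the literature.

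The paper is arranged as follows. In Section 1 we fix the notation and introduce saturated objects. Section 2 contains the bimodules and the averaging argument. In Section 3 we recall the two subfactors of \cite{Sch} and determine their Jones towers and standard invariants. In Section 4 we prove the equivalence of categories. No result of \cite{Sch} is used.

\section{Finite $C^*$-tensor categories and saturated objects}

\subsection{Notation and standard facts}\label{Scat}

Throughout, $\C{C}$ is a finite $C^*$-tensor category. This means that $\C{C}$ is a strict $C^*$-tensor category with subobjects, finite direct sums and conjugates, that its unit $\iota$ is irreducible, and that it has only finitely many irreducible objects up to equivalence. All objects are nonzero.

As in \cite{Sch}, $(\phi,\psi)$ is the space of morphisms from $\phi$ to $\psi$. The tensor product is written $\phi\psi$ for objects and $x\times y$ for morphisms, and $xy$ is the composition. We write $\phi\le\psi$ if $(\phi,\psi)$ contains an isometry. Let $\ophi$ be a conjugate of $\phi$, with standard conjugation operators $R_\phi\in(\iota,\ophi\phi)$ and $\oR_\phi\in(\iota,\phi\ophi)$. We need the following facts (see \cite{LR}, or Chapter 2 of \cite{NT}).

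\begin{enumerate}
\item[(C1)] Morphism spaces are finite dimensional, and every object $\phi$ is a finite direct sum of irreducible objects. We denote the number of summands, counted with multiplicity, by $\ell(\phi)$.

\item[(C2)] There are faithful positive functionals $\Tr_\phi$ on $(\phi,\phi)$ such that $\Tr(xy)=\Tr(yx)$ for $x\in(\phi,\psi)$, $y\in(\psi,\phi)$, and $\Tr(x\times y)=\Tr(x)\Tr(y)$ for endomorphisms $x,y$. The dimension $d(\phi)=\Tr_\phi(\one_\phi)$ satisfies $d(\ophi)=d(\phi)$ and $d(\iota)=1$. For $x\in(\phi\pi,\phi\pi)$ we have
\[
\Tr_{\phi\pi}(x)=\Tr_\phi\bigl((\one_\phi\times\oR_\pi^*)(x\times\one_{\bar\pi})(\one_\phi\times\oR_\pi)\bigr).
\]

\item[(C3)] (Frobenius reciprocity.) The map $x\mapsto(x\times\one_{\bar\pi})(\one_\phi\times\oR_\pi)$ is a bijection from $(\phi\pi,\psi)$ onto $(\phi,\psi\bar\pi)$. By (C2) it preserves the inner product $\Tr(y^*x)$.
\end{enumerate}

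For an object $\tau$, let $\C{C}_\tau$ be the full subcategory generated by $\tau$. Its objects are the finite direct sums of subobjects of products of copies of $\tau$ and $\bar\tau$.

\begin{defi}
An object $\rho$ is called \emph{saturated} if every irreducible subobject of $\rho^2$ and every irreducible subobject of $\orho$ is a subobject of $\rho$.
\end{defi}

\subsection{Observations}\label{Obs}

(1) Suppose that $\iota\le\tau$ and $\bar\tau\le\tau^j$ for some $j\ge1$. Then some power of $\tau$ is saturated. Indeed, the set of classes of irreducible subobjects of $\tau^n$ increases with $n$, so it is constant from some $n=k\ge1$ on. Take $\rho=\tau^k$, and note that $\rho^2=\tau^{2k}$ and $\orho\le\tau^{jk}$.

\medskip\noindent
(2) Let $\rho$ be saturated. By induction on the length of a product, every irreducible object of $\C{C}_\rho$ is a subobject of $\rho$. In particular $\iota\le\rho$. Since $\C{C}_\rho$ is closed under conjugation, every irreducible object of $\C{C}_\rho$ is a subobject of $\orho$ as well.

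\medskip\noindent
(3) Let $\rho$ be saturated and let $\phi$ be an object of $\C{C}_\rho$. Then there are partial isometries $b_1,\dots,b_{\ell(\phi)}\in(\rho,\phi)$ with
\[
\sum_i b_ib_i^*=\one_\phi .
\]
To see this, decompose $\phi$ into irreducible objects $\pi_i$ by means of isometries $u_i\in(\pi_i,\phi)$. Choose isometries $w_i\in(\pi_i,\rho)$ and put $b_i=u_iw_i^*$.

\section{The bimodules associated with a saturated object}

\subsection{Standard facts on $\zws$-factors}\label{SvN}

We use the following general facts (see \cite{JS} and \cite{Bi}).

\begin{enumerate}
\item[(V1)] An increasing union of finite dimensional $C^*$-algebras with a faithful trace generates, in the GNS representation, a von Neumann algebra on which the trace is normal and faithful. Unital homomorphisms between such unions which preserve the normalized traces extend to normal embeddings.

\item[(V2)] Let $p,q$ be nonzero projections in a $\zws$-factor $M$. The commutant of the right action of $pMp$ on $qL^2(M)p$ is $qMq$, acting faithfully from the left. The dimension of $qL^2(M)p$ as a right $pMp$-module is $\tr(q)/\tr(p)$.

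\item[(V3)] For $\zws$-factors $N\subset M$, the index $[M:N]$ is the dimension of the right $N$-module $L^2(M)$. The basic construction is the commutant of this right action, and the Jones projection is the projection onto $L^2(N)$.

\item[(V4)] A vector $x$ of an $(N,N)$-bimodule $\C{H}$ is right bounded if $\|xa\|\le c\|a\|_2$ for some $c$ and all $a\in N$. Left bounded vectors are defined in the same way. For right bounded $x,y$, the element $\ska xy_N\in N$ is defined by $\tr(\ska xy_N\,a)=\ska{xa}{y}$. The inner product of $\C{H}\otimes_N\C{K}$ is
\[
\ska{x\otimes\xi}{y\otimes\eta}=\ska{\ska xy_N\,\xi}{\eta}.
\]
If $D\subset\C{H}$ and $D'\subset\C{K}$ are dense subspaces whose vectors are bounded on both sides, then the vectors $x\otimes y$ with $x\in D$, $y\in D'$ span a dense subspace.
\end{enumerate}

\subsection{The spaces $H(\phi,\psi)$}\label{SH}

For the rest of this Section we fix a saturated object $\rho$ with $d(\rho)>1$. For arbitrary objects $\phi,\psi$ of $\C{C}$ put
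\[
[\phi,\psi]=\bigcup_{n\ge0}(\rho^n\phi,\rho^n\psi),
\]
where $x$ is identified with $\one_\rho\times x$. We call $(\rho^n\phi,\rho^n\psi)$ the $n$-th level, so that $(\phi,\psi)$ is level $0$. Composition, the involution and the maps $x\mapsto x\times\one_\pi$ respect the identifications. By (C2), so does the trace
\[
\Tr(x)=d(\rho)^{-n}\Tr_{\rho^n\phi}(x),\qquad x\in(\rho^n\phi,\rho^n\phi).
\]
Let $H(\phi,\psi)$ be the completion of $[\phi,\psi]$ for the inner product $\ska xy=\Tr(y^*x)$. Since $\|xy\|_2\le\|x\|\,\|y\|_2$ and $\|xy\|_2\le\|x\|_2\,\|y\|$, a vector of such a completion can be composed on either side with elements of the spaces $[\,\cdot\,,\,\cdot\,]$.

Let $M(\phi)$ be the von Neumann algebra generated by $[\phi,\phi]$ as in (V1). Then $L^2(M(\phi),\Tr)=H(\phi,\phi)$ and $\Tr(\one)=d(\phi)$. The map $x\mapsto x\times\one_\pi$ preserves normalized traces and therefore embeds $M(\phi)$ into $M(\phi\pi)$. In particular
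\[
A:=M(\iota)
\]
is a subalgebra of every $M(\phi)$. We write $A^\infty=[\iota,\iota]$.

Let $\chi=\phi\oplus\psi$, and let $p,q\in(\chi,\chi)$ be the projections onto the two summands. The isometries defining the direct sum give trace preserving identifications
\begin{equation}\label{Ecorner}
M(\phi)=pM(\chi)p,\qquad M(\psi)=qM(\chi)q,\qquad H(\phi,\psi)=qL^2(M(\chi))p .
\end{equation}
So $H(\phi,\psi)$ is an $(M(\psi),M(\phi))$-bimodule with normal actions, and by restriction an $(A,A)$-bimodule. For $a,b\in A^\infty$ and $x\in[\phi,\psi]$ the actions are
\[
axb=(a\times\one_\psi)\,x\,(b\times\one_\phi).
\]
A vector $\xi\in H(\phi,\psi)$ is called \emph{central} if $a\xi=\xi a$ for all $a\in A^\infty$. The interchange law shows that the vectors of level $0$ are central. The next Lemma will give the converse.

\begin{lem}\label{Lav}
Let $K=\ell(\rho^3)$. For every $n\ge1$ there is a finite family $(a_k)$ in $(\rho^{n+1},\rho^{n+1})\subset A^\infty$ with the following properties:
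\begin{enumerate}
\item[(i)] $\sum_k a_ka_k^*=\one$ and $\sum_k a_k^*a_k\le K\one$.
\item[(ii)] If $x\in[\phi,\psi]$ has level $n$, then $\sum_k a_kxa_k^*$ has level $0$.
\end{enumerate}
\end{lem}

\Proof
Put $\mu=\dim(\iota,\rho^n)$ and $l=\ell(\rho^{n+1})$. By Observation \ref{Obs} (2), every irreducible summand $\pi$ of $\rho^{n-1}$ is a subobject of $\orho$ and of $\rho$. The first fact and (C3) give
\[
\mu=\dim(\rho^n,\iota)=\dim(\rho^{n-1},\orho)\ge\ell(\rho^{n-1}).
\]
The second fact gives $\ell(\rho^2\pi)\le K$. Summing over the summands $\pi$, we obtain
\begin{equation}\label{Ecount}
l\le K\,\ell(\rho^{n-1})\le K\mu .
\end{equation}

Choose isometries $v_1,\dots,v_\mu\in(\iota,\rho^n)$ with orthogonal ranges. By Observation \ref{Obs} (3) there are partial isometries $b_1,\dots,b_l\in(\rho,\rho^{n+1})$ with $\sum_ib_ib_i^*=\one$. Our family is
\[
a_{ij}=\mu^{-1/2}\,b_i\,(\one_\rho\times v_j^*),\qquad 1\le i\le l,\quad 1\le j\le\mu .
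\]

\noindent(i) We have $a_{ij}a_{ij}^*=\mu^{-1}b_ib_i^*$ and $a_{ij}^*a_{ij}\le\mu^{-1}\,\one_\rho\times v_jv_j^*$. The first sum is therefore $\one$, and the second is at most $(l/\mu)\one$. Now apply (\ref{Ecount}).

\medskip\noindent(ii) For $x\in(\rho^n\phi,\rho^n\psi)$ let $t_j=(v_j^*\times\one_\psi)\,x\,(v_j\times\one_\phi)\in(\phi,\psi)$. At level $n+1$ the element $x$ is represented by $\one_\rho\times x$. Hence
\[
a_{ij}\,x\,a_{ij}^*=\mu^{-1}(b_i\times\one_\psi)(\one_\rho\times t_j)(b_i^*\times\one_\phi)=\mu^{-1}\,(b_ib_i^*)\times t_j .
\]
The sum over $i$ and $j$ is $\one_{\rho^{n+1}}\times\mu^{-1}\sum_jt_j$, which has level $0$.
\Ende

\begin{prop}\label{Pcen}
For all objects $\phi,\psi$ of $\C{C}$, the space of central vectors of $H(\phi,\psi)$ is $(\phi,\psi)$.
\end{prop}

\Proof
With the family of Lemma \ref{Lav}, define $\Phi_n(\xi)=\sum_ka_k\xi a_k^*$ on $H(\phi,\psi)$. By the Cauchy--Schwarz inequality and Part (i) of the Lemma,
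\begin{align*}
|\ska{\Phi_n(\xi)}{\eta}|=\Bigl|\sum_k\ska{a_k\xi}{\eta a_k}\Bigr|
&\le\Bigl(\sum_k\|a_k\xi\|_2^2\Bigr)^{1/2}\Bigl(\sum_k\|\eta a_k\|_2^2\Bigr)^{1/2}\\
&\le\sqrt K\,\|\xi\|_2\,\|\eta\|_2 .
\end{align*}
So $\|\Phi_n\|\le\sqrt K$. If $\xi$ is central, then $\Phi_n(\xi)=\xi\sum_ka_ka_k^*=\xi$. For any $x$ of level $n$ we get
\[
\|\xi-\Phi_n(x)\|_2\le\sqrt K\,\|\xi-x\|_2 ,
\]
and $\Phi_n(x)\in(\phi,\psi)$ by Part (ii). The right side can be made arbitrarily small. As $(\phi,\psi)$ is finite dimensional, it contains $\xi$.
\Ende

\begin{cor}\label{Cfac}
Let $\phi$ be an object of $\C{C}$.
\begin{enumerate}
\item[(i)] $A'\cap M(\phi)=(\phi,\phi)$.
\item[(ii)] If $\phi\ophi$ belongs to $\C{C}_\rho$, then $M(\phi)$ is a hyperfinite $\zws$-factor. In particular this holds for $A$.
\end{enumerate}
\end{cor}

\Proof
(i) is the case $\psi=\phi$ of the Proposition.

(ii) Suppose that $z\ne0,\one$ is a central projection of $M(\phi)$. By (i) it lies in $(\phi,\phi)$, so $z$ and $\one-z$ define a decomposition $\phi=\phi_1\oplus\phi_2$. Since $z$ is central, $[\phi_1,\phi_2]=0$. On the other hand, $\phi_1\ophi_2\le\phi\ophi$ belongs to $\C{C}_\rho$. Thus $(\phi_1\ophi_2,\rho)\ne0$, and $(\phi_1,\rho\phi_2)\neq0$ by (C3). As $\phi_1\le\rho\phi_1$, we find $(\rho\phi_1,\rho\phi_2)\ne0$, a contradiction.

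So $M(\phi)$ is a finite factor, and it is hyperfinite by construction. It is infinite dimensional, because $\iota\le\rho^n$ provides a projection of trace $d(\rho)^{-n}$ in $A$ for every $n$.
\Ende

\section{The two subfactors and their Jones towers}

\subsection{The constructions}\label{Scon}

Let $\sigma$ be an object of $\C{C}$ with $d(\sigma)>1$. We write $\sigma(m)=\sigma\osigma\sigma\cdots$ for the alternating product with $m$ factors, with $\sigma(0)=\iota$. Its conjugate $\overline{\sigma(m)}$ is the alternating product with $m$ factors which ends with $\osigma$. Note that $\sigma(m)\overline{\sigma(m)}=(\sigma\osigma)^m$. We consider two sequences $(\omega_n)_{n\ge0}$ of objects:
\begin{enumerate}
\item[(a)] $\omega_n=\overline{\sigma(n)}$;
\item[(b)] $\omega_n=\sigma^n$, under the assumption that $\osigma\le\sigma^{\nu-1}$ for some $\nu\ge2$.
\end{enumerate}
In both cases $\omega_{n+1}$ is obtained from $\omega_n$ by adding one factor on the left. For $m\ge-1$ let $B_m$ be the von Neumann algebra generated by
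\[
\bigcup_{n\ge 0}\bigl(\omega_n\,\sigma(m+1),\ \omega_n\,\sigma(m+1)\bigr)
\]
with its normalized trace. Tensoring with an identity on the right embeds $B_m$ into $B_{m+1}$. Put $A=B_{-1}$ and $B=B_0$. The inclusions $A\subset B$ obtained in the cases (a) and (b) are the two subfactors constructed in Section 3 of \cite{Sch}.

Let $\tau=\sigma\osigma$ in case (a) and $\tau=\sigma^\nu$ in case (b). Observation \ref{Obs} (1) applies to $\tau$. In case (a) this holds because $\iota\le\tau=\bar\tau$, and in case (b) because $\iota\le\sigma\osigma\le\tau$ and $\bar\tau\le\tau^{\nu-1}$. From now on $\rho$ is a saturated power of $\tau$. Then $d(\rho)>1$, the object $\sigma\osigma$ belongs to $\C{C}_\rho$, and the powers of $\rho$ form a subsequence of $(\omega_n)$. In the notation of Section 2 we therefore have
\[
B_{m-1}=M(\sigma(m))\qquad(m\ge0),
\]
and the two meanings of $A$ agree.

\begin{thm}\label{Tsub}
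In both cases the following statements hold.
\begin{enumerate}
\item[(i)] The algebras $B_m$ are hyperfinite $\zws$-factors, and $[B:A]=d(\sigma)^2$.
\item[(ii)] $A\subset B\subset B_1\subset B_2\subset\cdots$ is the Jones tower of $A\subset B$. The Jones projection for $B_{m-1}\subset B_m$ is $d(\sigma)^{-1}\,\one_{\sigma(m)}\times\oR_\sigma\oR_\sigma^*$ for even $m$ and $d(\sigma)^{-1}\,\one_{\sigma(m)}\times R_\sigma R_\sigma^*$ for odd $m$.
\item[(iii)] For $m\ge0$, the $(A,A)$-bimodule $L^2(B_m)$ is unitarily equivalent to $H(\iota,(\sigma\osigma)^{m+1})$.
\item[(iv)] For $m\ge0$ write $\sigma(m+1)=\sigma\kappa$, where $\kappa=\osigma\sigma\cdots$ has $m$ factors. Then
\[
A'\cap B_m=(\sigma\kappa,\sigma\kappa),\qquad B'\cap B_m=\one_\sigma\times(\kappa,\kappa).
\]
In particular $A\subset B$ has finite depth, and it is irreducible exactly when $\sigma$ is.
\end{enumerate}
\end{thm}

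\Proof
(1) The algebras $B_m$ are hyperfinite $\zws$-factors by Corollary \ref{Cfac} (ii).

For objects $\phi$ and $\pi$, apply (C3) at every level. This gives a unitary operator
\[
F:H(\phi\pi,\phi\pi)\longrightarrow H(\phi,\phi\pi\bar\pi),\qquad F(x)=(x\times\one_{\bar\pi})(\one_\phi\times\oR_\pi).
\]
By the interchange law and normality, $F$ intertwines the left actions of $M(\phi\pi)$ and the right actions of $M(\phi)$. Taking $\phi=\iota$ and $\pi=\sigma(m+1)$, we obtain (iii).

\medskip\noindent
(2) Now let $\phi=\sigma(m)$, and choose $\pi\in\{\sigma,\osigma\}$ such that $\phi\pi=\sigma(m+1)$. We use $\oR_{\osigma}=R_\sigma$. Put $\psi=\phi\pi\bar\pi=\sigma(m+2)$ and $\chi=\phi\oplus\psi$. The object $\chi\bar\chi$ is a direct sum of powers of $\sigma\osigma$, so $M(\chi)$ is a $\zws$-factor by Corollary \ref{Cfac} (ii).

The operator $F$ identifies $L^2(B_m)$ with $H(\phi,\psi)$ as a $(B_m,B_{m-1})$-bimodule. By (\ref{Ecorner}), (V2) and (V3), the basic construction for $B_{m-1}\subset B_m$ is $M(\psi)=B_{m+1}$, and
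\[
[B_m:B_{m-1}]=d(\psi)/d(\phi)=d(\sigma)^2 .
\]
For $y\in[\phi,\phi]$ we have $F(y\times\one_\pi)=(\one_\phi\times\oR_\pi)\,y$. Hence $F$ maps $L^2(B_{m-1})$ onto $wH(\phi,\phi)$, where $w=d(\sigma)^{-1/2}\,\one_\phi\times\oR_\pi$ is an isometry. So the Jones projection is $ww^*$. This proves (i) and (ii).

\medskip\noindent
(3) The formula for $A'\cap B_m$ is Corollary \ref{Cfac} (i). The sequence $(\omega_n\sigma)$ contains all positive powers of $\osigma\sigma$ in case (a), and all positive powers of $\sigma^\nu$ in case (b). Let $\rho'$ be a saturated power of this object. Then $B\subset B_m$ is the inclusion $M(\iota)\subset M(\kappa)$ formed with $\rho'$ in place of $\rho$, and the same Corollary gives the formula for $B'\cap B_m$.

The dimension of the center of $A'\cap B_m$ is at most the number of classes of irreducible objects of $\C{C}$. So the depth is finite. Finally, $A'\cap B=(\sigma,\sigma)$.
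\Ende

\section{The category of $(A,A)$-bimodules}

Let $\C{B}_{A\subset B}$ be the $C^*$-tensor category of those $(A,A)$-bimodules which are unitarily equivalent to a finite direct sum of sub-bimodules of the $L^2(B_m)$, $m\ge0$. Its morphisms are the bounded $(A,A)$-linear operators, its product is $\otimes_A$, and its unit is $L^2(A)$.

A $C^*$-tensor functor is a linear $*$-preserving functor $G$ together with natural unitary operators $G(\phi)\otimes_AG(\psi)\to G(\phi\psi)$ and a unitary operator $G(\iota)\to L^2(A)$, all compatible with the associativity and unit constraints. It is an equivalence if it is full and faithful and reaches every object up to unitary equivalence.

\begin{thm}[Schaflitzel]\label{Tmain}
Let $\sigma$ be an object of a finite $C^*$-tensor category $\C{C}$ with $d(\sigma)>1$, and let $A\subset B$ be either of the subfactors of Section \ref{Scon}. Then there is an equivalence of $C^*$-tensor categories
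\[
G:\C{C}_{\sigma\osigma}\longrightarrow\C{B}_{A\subset B}
\]
such that $G(\sigma\osigma)$ is unitarily equivalent to ${}_AL^2(B)_A$.
\end{thm}

\begin{cor}
Every finite $C^*$-tensor category $\C{C}$ is equivalent to $\C{B}_{A\subset B}$ for some subfactor $A\subset B$ of the hyperfinite $\zws$-factor with finite index and finite depth.
\end{cor}

\Proof
Let $\sigma$ be the direct sum of $\iota$ and of one irreducible object from each equivalence class. Then $d(\sigma)>1$ and $\sigma\le\sigma\osigma$, so $\C{C}_{\sigma\osigma}=\C{C}$. Apply Theorems \ref{Tsub} and \ref{Tmain} in case (a).
\Ende

\noindent\textbf{Proof of the Theorem:\ }
(1) We define $G$ on the category $\C{C}_\rho$, which contains $\C{C}_{\sigma\osigma}$, by
\[
G(\phi)=H(\iota,\phi),\qquad G(t)\,\xi=t\xi\quad\text{for }t\in(\phi,\psi).
\]
Since $t$ is central, $G(t)$ is $(A,A)$-linear. Clearly $G$ is a linear $*$-preserving functor, and $G(\iota)=L^2(A)$.

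The vectors $x\in[\iota,\phi]$ are bounded on both sides, because
\[
\|xa\|_2\le\|x\|\,\|a\|_2\quad\text{and}\quad\|ax\|_2\le d(\phi)^{1/2}\,\|x\|\,\|a\|_2\qquad(a\in A).
\]
Their $A$-valued inner product is $\ska{x}{x'}_A=x'^*x$. Applying Observation \ref{Obs} (3) to $\rho\phi$, we find finitely many $c_i\in(\rho,\rho\phi)\subset[\iota,\phi]$ with
\begin{equation}\label{Ebasis}
\sum_ic_ic_i^*=\one_\phi\quad\text{in }[\phi,\phi].
\end{equation}

\medskip\noindent
(2) We show that $G$ is a $C^*$-tensor functor. For $x\in[\iota,\phi]$ and $y\in[\iota,\psi]$ put
\[
U_{\phi\psi}(x\otimes y)=(x\times\one_\psi)\,y\ \in[\iota,\phi\psi].
\]
We have
\[
\ska{(x\times\one_\psi)y}{(x'\times\one_\psi)y'}=\Tr\bigl(y'^*\,(x'^*x\times\one_\psi)\,y\bigr)=\ska{\ska x{x'}_A\,y}{y'} .
\]
By (V4), $U_{\phi\psi}$ therefore extends to an isometry from $G(\phi)\otimes_AG(\psi)$ into $G(\phi\psi)$. It commutes with both actions of $A^\infty$, hence with those of $A$. It is surjective, since (\ref{Ebasis}) gives
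\[
z=\sum_iU_{\phi\psi}\bigl(c_i\otimes(c_i^*\times\one_\psi)z\bigr)\qquad\text{for }z\in[\iota,\phi\psi].
\]

For morphisms $s\in(\phi,\phi')$ and $t\in(\psi,\psi')$, the interchange law yields $(sx\times\one_{\psi'})\,ty=(s\times t)(x\times\one_\psi)\,y$. So $U_{\phi\psi}$ is natural. For $z\in[\iota,\pi]$, both ways of multiplying $x\otimes y\otimes z$ lead to $(x\times\one_{\psi\pi})(y\times\one_\pi)\,z$, which is the associativity condition. Finally, $U_{\iota\psi}(a\otimes y)=ay$ and $U_{\phi\iota}(x\otimes a)=xa$ for $a\in A^\infty$. Thus $U_{\iota\psi}$ and $U_{\phi\iota}$ are the unit constraints.

\medskip\noindent
(3) We show that $G$ is full and faithful. By (\ref{Ebasis}), a vector $\eta\in H(\phi,\psi)$ satisfies $\eta=\sum_i(\eta c_i)c_i^*$. So $\eta$ is determined by the products $\eta x$ with $x\in[\iota,\phi]$. In particular $G$ is faithful.

Let $T:G(\phi)\to G(\psi)$ be bounded and $(A,A)$-linear, and put
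\[
\xi=\sum_iT(c_i)\,c_i^*\ \in H(\phi,\psi).
\]
For $x\in[\iota,\phi]$ the elements $c_i^*x$ lie in $A^\infty$. Right linearity of $T$ gives
\[
\xi x=\sum_iT(c_i\,c_i^*x)=T(x).
\]
Left linearity then gives $(a\xi)x=aT(x)=T(ax)=(\xi a)x$ for $a\in A^\infty$. So $\xi$ is central. By Proposition \ref{Pcen} we have $\xi\in(\phi,\psi)$, and $T=G(\xi)$.

\medskip\noindent
(4) Theorem \ref{Tsub} (ii) and (iii) identify the bimodules $L^2(B_m)$ of the Jones tower with $G((\sigma\osigma)^{m+1})$. The case $m=0$ is the last assertion of the Theorem.

By (3), the sub-bimodules of $L^2(B_m)$ are the ranges of the operators $G(p)$, where $p$ is a projection in the endomorphism algebra of $(\sigma\osigma)^{m+1}$. Up to unitary equivalence, the nonzero ones are therefore the images under $G$ of the subobjects of $(\sigma\osigma)^{m+1}$. The finite direct sums of these subobjects are exactly the objects of $\C{C}_{\sigma\osigma}$, and $G$ preserves direct sums. Hence $G$ restricts to an equivalence from $\C{C}_{\sigma\osigma}$ onto $\C{B}_{A\subset B}$.
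\Ende

\subsection{Remarks}
\begin{enumerate}
\item[(1)] Steps (1)--(3) of the proof do not involve $\sigma$. Together with Section 2, applied to an object $\rho$ with $d(\rho)>1$ which contains every irreducible object of $\C{C}$, they already embed $\C{C}$ fully and faithfully into the bimodules over the hyperfinite $\zws$-factor.
\item[(2)] The finiteness of $\C{C}$ is needed only to produce saturated objects. Through them it gives the bound (\ref{Ecount}) and the finite sums of Observation \ref{Obs} (3). The argument does not cover the infinite amenable categories treated in \cite{HY}.
\end{enumerate}

\begin{thebibliography}{BCEGP}

\bibitem[Bi]{Bi} D.~Bisch, Bimodules, higher relative commutants and the fusion algebra associated to a subfactor, \emph{Fields Inst. Commun.} 13 (1997), 13--63.

\bibitem[BCEGP]{BCEGP} M.~Bischoff, I.~Charlesworth, S.~Evington, L.~Giorgetti and D.~Penneys, Distortion for multifactor bimodules and representations of multifusion categories, arXiv:2010.01067.

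\bibitem[CHJ]{CHJ} Q.~Chen, R.~Hern\'andez Palomares and C.~Jones, K-theoretic classification of inductive limit actions of fusion categories on AF-algebras, arXiv:2207.11854.

\bibitem[CJP]{CJP} Q.~Chen, C.~Jones and D.~Penneys, A categorical Connes' $\chi(M)$, arXiv:2111.06378.

\bibitem[DGGJ]{DGGJ} P.~Das, M.~Ghosh, S.~Ghosh and C.~Jones, Unitary connections on Bratteli diagrams, arXiv:2211.03822.

\bibitem[HY]{HY} T.~Hayashi and S.~Yamagami, Amenable tensor categories and their realizations as AFD bimodules, \emph{J. Funct. Anal.} 172 (2000), 19--75.

\bibitem[HP]{HP} A.~Henriques and D.~Penneys, Representations of fusion categories and their commutants, arXiv:2004.08271.

\bibitem[Jo]{Jo} V.F.R.~Jones, Index for subfactors, \emph{Invent. Math.} 72 (1983), 1--25.

\bibitem[JS]{JS} V.F.R.~Jones and V.S.~Sunder, \emph{Introduction to Subfactors}, London Math. Soc. Lecture Note Series 234, Cambridge University Press, 1997.

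\bibitem[LR]{LR} R.~Longo and J.E.~Roberts, A theory of dimension, \emph{K-Theory} 11 (1997), 103--159.

\bibitem[NT]{NT} S.~Neshveyev and L.~Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[Sch]{Sch} R.~Schaflitzel, $C^*$-tensor categories in the theory of $\zws$-subfactors, arXiv:funct-an/9701007.

\bibitem[We]{We} H.~Wenzl, Hecke algebras of type $A_n$ and subfactors, \emph{Invent. Math.} 92 (1988), 349--383.

\end{thebibliography}

\end{document}
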